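\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\pv}{P.V.}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\aplim}{ap\,lim}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\loc}{\mathrm{loc}}

\title[Riesz transforms of Sturm--Liouville operators]
{Riesz transforms of Sturm--Liouville operators as principal value integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro, Nowak and Szarek showed that a Riesz--Jacobi transform is a principal value integral if its
order is odd, and plus or minus the identity plus an ordinary integral if its order is even. They
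postulated the same for general one-dimensional expansions. We prove this representation for all orders
and all non-negative self-adjoint Sturm--Liouville operators with locally integrable coefficients,
assuming only that the transform exists on compactly supported $L^2$ functions. The representation
holds on a weighted Lebesgue space of locally integrable functions if and only if the transform is
continuous in measure on that space. We also identify the Lebesgue points at which the principal value
exists, and determine which Riesz--Jacobi transforms of even order are bounded on $L^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On the real line, the operators $\partial^N(-\partial^2)^{-N/2}$ are the powers of the Hilbert transform.
For odd $N$ they are principal value integrals with kernel $\pm1/(\pi(y-x))$, and for even $N$ they are
plus or minus the identity. We ask how much of this survives when $-\partial^2$ is replaced by another
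operator of second order.

In the theory of orthogonal expansions one is given a non-negative operator $L=\delta^*\delta+c$ in
$L^2((a,b),d\mu)$, with $\delta$ of first order, and one puts $R_N=\delta^NL^{-N/2}$; see \cite{NoSt0}.
Away from the support of $f$, the function $R_Nf$ is an integral against a kernel $R_N(x,y)$.
Castro, Nowak and Szarek \cite{CNS} postulated that for regular $f$ one has, on the support as well,
\begin{align}
R_Nf(x)&=\pv\int R_N(x,y)f(y)\,d\mu(y), && N \text{ odd},\label{Ro}\\
R_Nf(x)&=(-1)^{N/2}f(x)+\int R_N(x,y)f(y)\,d\mu(y), && N \text{ even}.\label{Re}
\end{align}
Their main theorem gives these formulas for Jacobi expansions, everywhere for test functions and almost
everywhere on Lebesgue spaces with Muckenhoupt weights. For the Hermite, Laguerre and Hankel settings
they left them as an unproved claim.

The earlier literature treats the weaker formula $R_Nf=c_Nf+\pv\int R_N(\cdot,y)f(y)\,d\mu(y)$, one
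setting at a time: see \cite{GMST} for Hermite polynomials, \cite{BFMR} for Bessel operators, \cite{BFRS}
for Hermite and Laguerre functions, and \cite{BFRT} for ultraspherical polynomials. An account, with
corrections of the constants $c_N$, is in \cite[Section 1]{CNS}, and the first order Gaussian case was
recently revisited in \cite{GM}. These proofs depend on explicit formulas for a heat or Poisson kernel.
For smooth coefficients, the local form of \eqref{Ro} and \eqref{Re} is also what Seeley's theory of
complex powers \cite{Se} suggests. That theory does not apply to rough coefficients, nor does it control
the integrals at singular endpoints.

We prove the postulate for general Sturm--Liouville operators. The coefficients are merely locally
integrable, the potential may change sign, the boundary conditions are arbitrary, and the spectrum may be
continuous. There is no doubling condition and no heat kernel bound, and $\delta^N$ may be replaced by
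any quasi-differential expression of order $N$. Theorem~\ref{thm:point} tells at which Lebesgue points
the representation holds. Theorem~\ref{thm:space} tells on which function spaces it holds: continuity of
the transform in measure is necessary and sufficient. In particular, continuity in measure forces the
integrals to converge absolutely at the endpoints. This fails for general integral operators, the
Fourier transform on $L^2$ being the standard example; cf.\ \cite{AS}. Corollary~\ref{cor:class} contains
the representation theorems of \cite{CNS} and the claim mentioned above.

Two ideas come from \cite{CNS}: the reduction to first order, and testing the principal value on the
constant function. In place of the Poisson kernel we use the resolvent, as Hassell and Sikora \cite{HS}
did for Bessel-type operators. We compare $L$ with a Dirichlet problem on a compact interval. For that
problem, monotonicity of solutions gives Calder\'on--Zygmund estimates at each Lebesgue point of the
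coefficients, and the obstacle method of Ouyang, Spector and Stockdale \cite{OSS} gives weak type
$(1,1)$. Kernel estimates at the endpoints are not available in this generality. We show instead that
the kernel cannot oscillate there.

As a supplement, we find all Riesz--Jacobi transforms of even order that are bounded on $L^1$
(Proposition~\ref{pro:jac}). The order two was settled in \cite{CNS}. In higher orders new bounded cases
appear.

Section~\ref{sec:prel} contains the definitions and the statements. In Section~\ref{sec:proof} the
theorems are deduced from three lemmas, which are proved in Sections~\ref{sec:model}--\ref{sec:sign}.
Proposition~\ref{pro:jac} is proved in the Appendix.

\subsection*{Notation}
Lebesgue spaces are taken with respect to $\mu$ unless another measure is shown, and the subscript $c$
indicates compact support. By $L^0$ we denote the measurable functions with the topology of local
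convergence in measure. We write $J\Subset I$ if $J$ is an open interval with compact closure in $I$.
The approximate limit $\aplim_{x'\to x}F(x')$ equals $A$ if $F(x+\eps\,\cdot)\to A$ in measure on
$(-1,1)$ as $\eps\to0^+$. Principal values are limits of integrals over $\{y:|y-x|>\eps\}$. All limits are
required to be finite. The symbols $\lesssim$ and $\simeq$ denote one-sided and two-sided bounds up to
constants.

\section{Preliminaries and statement of results}\label{sec:prel}

Let $I=(a,b)$, $-\infty\le a<b\le\infty$. Let $p,q,w$ be real functions on $I$ with $p,w>0$ and
$1/p,q,w\in L^1_\loc(I,dx)$. Put
\[
d\mu=w\,dx,\qquad \ell u=\frac1w\big(-(pu')'+qu\big).
\]
Throughout, $L$ is any non-negative self-adjoint realization of $\ell$ in $L^2$. The quasi-derivatives of
$u$ are
\[
u^{[2k]}=(-\ell)^ku,\qquad u^{[2k+1]}=p\,\big(u^{[2k]}\big)'.
\]
Fix $N\ge1$, write $N=2m$ or $N=2m+1$, and let
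\[
\D u=\sum_{j=0}^Nd_j\,u^{[j]},
\]
where the $d_j$ are real measurable functions and $d_N$ has no zeros.

The main examples come from a factorization $\ell=\delta^*\delta+c$ with
$\delta=\sqrt{p/w}\,\partial+\omega$ and $\omega$ real. If the coefficients are smooth, then $\delta^N$ has
the above form, with smooth $d_j$. Here $d_N=1$ for even $N$, and $d_N=(pw)^{-1/2}$ for odd $N$. The
interlaced derivatives $\cdots\delta\delta^*\delta$ of \cite{NoSt} equal $(\ell-c)^m$ or $\delta(\ell-c)^m$.
They have the above form without any smoothness, and $d_N$ acquires the factor $(-1)^m$.

We define the Riesz transform by
\begin{equation}\label{def}
Rf=\lim_{n\to\infty}\D L^{-N/2}\chi_{(1/n,\infty)}(L)f\qquad\text{in }L^0.
\end{equation}
Each term makes sense for $f\in L^2$ and depends continuously on $f$; see Lemma~\ref{lem:mild}.
Our only assumption is that there is an operator to be represented:
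\begin{equation}\label{E}
\text{the limit \eqref{def} exists for every } f\in L^2_c. \tag{E}
\end{equation}
If $0$ is not an accumulation point of the spectrum, the sequence in \eqref{def} is eventually constant
and \eqref{E} is automatic. This covers every discrete orthogonal expansion.

A point $x\in I$ is \emph{regular} if it is a Lebesgue point of $w$ and $1/p$ with respect to $dx$, and
all $d_j$ are approximately continuous at $x$. It is a \emph{Lebesgue point} of $f\in L^1_\loc$ if
$\int_{|y-x|<\eps}|f(y)-f(x)|\,d\mu(y)=o(\eps)$. Almost every point has both properties. If $p$, $w$ and the
$d_j$ are continuous, then every point is regular.

\begin{thm}\label{thm:point}
Assume \eqref{E}. Then $R$ extends to $L^1_c$, continuously from $L^1(K)$ to $L^0$ for each compact
$K\subset I$. There is a kernel $R(x,y)=\sum_jd_j(x)k_j(x,y)$, with $k_j$ continuous off the diagonal, such
that the following holds whenever $f\in L^1_c$ and $x$ is a regular point and a Lebesgue point of $f$.
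\begin{itemize}
\item[(a)] If $N=2m+1$, then
\[
\aplim_{x'\to x}Rf(x')=\pv\int_IR(x,y)f(y)\,d\mu(y),
\]
and each side exists if and only if the other does. The kernel is not integrable at $y=x$, since
\[
\lim_{y\to x}(y-x)R(x,y)=\frac{(-1)^m}{\pi}\,d_N(x)\sqrt{p(x)/w(x)}.
\]
\item[(b)] If $N=2m$, then $R(x,\cdot)$ is locally bounded on $I$, and
\[
\aplim_{x'\to x}Rf(x')=(-1)^md_N(x)f(x)+\int_IR(x,y)f(y)\,d\mu(y).
\]
\end{itemize}
\end{thm}

A measurable function is approximately continuous almost everywhere. So the left-hand sides exist and
equal $Rf(x)$ for a.e.\ $x$.

To remove the compact support, let $X\subset L^1_\loc$ be a Banach space with two properties. First, if
$f\in X$ and $|g|\le|f|$, then $g\in X$ and $\|g\|_X\le\|f\|_X$. Second, the dominated convergence theorem
holds in $X$. Then $X\cap L^2_c$ is dense in $X$. Examples are all the spaces $L^r(v\,d\mu)$, $1\le r<\infty$,
that consist of locally integrable functions.

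\begin{thm}\label{thm:space}
Assume \eqref{E}, and let $X$ be as above. The following are equivalent.
\begin{itemize}
\item[(i)] $R$ extends from $X\cap L^2_c$ to a continuous operator $X\to L^0$.
\item[(ii)] For each $f\in X$ and a.e.\ $x$, the integrals $\int_{|y-x|>\eps}|R(x,y)f(y)|\,d\mu(y)$,
$\eps>0$, are finite.
\end{itemize}
If they hold, then for each $f\in X$ and a.e.\ $x\in I$ the extension is given by
\begin{align}
Rf(x)&=\pv\int_IR(x,y)f(y)\,d\mu(y), && N=2m+1,\label{Go}\\
Rf(x)&=(-1)^md_N(x)f(x)+\int_IR(x,y)f(y)\,d\mu(y), && N=2m,\label{Ge}
\end{align}
and the last integral converges absolutely.
\end{thm}

\begin{cor}\label{cor:class}
Let $\ell=\delta^*\delta+c$ have smooth coefficients. Suppose that $0$ is not an accumulation point of the
spectrum of $L$, or that $L$ is the Bessel operator of the modified or non-modified Hankel transform of
order $\nu>-1$. Then \eqref{Ro} and \eqref{Re} hold everywhere for $f\in C_c^\infty(I)$, and almost
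everywhere for $f\in L^2$. They also hold almost everywhere on each $L^r(v\,d\mu)\subset L^1_\loc$,
$1\le r<\infty$, on which $R_N$ is of weak type $(r,r)$. The same is true for the interlaced derivatives,
with $1$ in place of $(-1)^{N/2}$.
\end{cor}

This includes the Hermite and Laguerre polynomial and function systems. Combined with the known weighted
bounds \cite{NSS,CNS}, it gives \cite[Theorems 2.2--2.4]{CNS}. The kernels agree with those in the
literature, because a kernel that is continuous off the diagonal is determined by the operator.

Finally, consider the Jacobi setting of \cite{CNS}. Here $I=(0,\pi)$, $\alpha,\beta>-1$, $\delta=\partial_\theta$,
\[
p=w=\Big(\sin\frac\theta2\Big)^{2\alpha+1}\Big(\cos\frac\theta2\Big)^{2\beta+1},\qquad q=\tau^2w,\qquad
\tau=\frac{\alpha+\beta+1}2,
\]
and $L$ is diagonalized by the Jacobi polynomials in $\cos\theta$. We write $R_N^{\alpha,\beta}$ for $R_N$.

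\begin{pro}\label{pro:jac}
Let $m\ge1$ and $\alpha,\beta>-1$. Then $R_{2m}^{\alpha,\beta}$ is bounded on $L^\infty$. It is bounded on
$L^1$ if and only if both $\alpha$ and $\beta$ belong to $\{-\frac12,\frac12,\dots,m-\frac32\}$.
\end{pro}

For $m=1$ the unboundedness is \cite[Proposition 2.5]{CNS}, where a similar result for higher orders is
asserted without proof. We see that the exceptional set grows with $m$. For instance, $R_4^{1/2,1/2}$ is
bounded on $L^1$.

\section{Proofs of the main results}\label{sec:proof}

We use Weyl's alternative, the usual formula for the Green function, and the following standard facts;
see \cite{We,Ze} for the general theory. Let $\mathcal N_k$ be the $2k$-dimensional space of solutions of
$\ell^ku=0$. Let $Vg$ be the solution of $\ell u=g$ with zero Cauchy data at a chosen base point.

\smallskip\noindent
(F1) If $1/p,q,w$ are integrable over an interval $J$, then variation of constants gives
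\[
\sup_J\big(|u|+|u^{[1]}|\big)\lesssim\|u\|_{L^2(J)}+\|\ell u\|_{L^2(J)}.
\]
With respect to the norm on the right, the functionals $u\mapsto u(x)$ and $u\mapsto u^{[1]}(x)$ are norm
continuous in $x$.

\smallskip\noindent
(F2) For $\lam\ge0$, a non-trivial real solution of $(\ell+\lam^2)u=0$ has at most one zero in $I$.
Otherwise the Dirichlet realization $L_J$ of $\ell$ on some $J\Subset I$ would have a negative eigenvalue,
although it is the Friedrichs extension of a restriction of $L$. In particular, there are solutions that
are positive on any prescribed $[x_1,b)$, $x_1\in I$.

\smallskip\noindent
(F3) Let $J\subset I$ be an open interval containing the base point, and let $u,F\in L^2_\loc(J)$. Suppose
that $\int u\,\ell^kg\,d\mu=\int Fg\,d\mu$ for all $g\in\dom L^k$ with compact support in $J$. Then
$u-V^kF\in\mathcal N_k$, so $u$ is continuous and $\ell^ku=F$. The reason is that the functions $\ell^kg$ are
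exactly the elements of $L^2_c(J)$ that annihilate $\mathcal N_k$.

\smallskip
If $h>0$ and $\ell h=0$, the substitution $u=h\tilde u$ turns $\ell$ into the expression with coefficients
\begin{equation}\label{subst}
\tilde p=ph^2,\quad\tilde w=wh^2,\quad\tilde q=0,\qquad\text{and}\qquad
u^{[1]}=h^{[1]}\tilde u+h^{-1}\tilde p\,\tilde u'.
\end{equation}
It preserves $L^2$ norms, regular points and Lebesgue points. This leads to the \emph{model case}: a
bounded interval $J$, with $q=0$ and $w,1/p\in L^1(J,dx)$. Let $A$ be the Dirichlet realization there.
It is strictly positive, and for $f\in L^2(J)$ we put
\[
Uf=A^{-1/2}f,\qquad Sf=p\,(Uf)'.
\]

\begin{lem}\label{lem:model}
In the model case, $U$ and $S$ extend to continuous operators $L^1(J)\to L^0$. Off the support of $f$ they
are given by kernels $U(x,y)$ and $S(x,y)$ that are continuous off the diagonal. If $x$ is a Lebesgue point
of $w$ and $1/p$, then
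\[
0\le U(x,y)\lesssim1+\log^+\frac1{|x-y|},\qquad\lim_{y\to x}(y-x)S(x,y)=\frac1\pi\sqrt{p(x)/w(x)}.
\]
If $x$ is also a Lebesgue point of $f\in L^1(J)$, then
\[
\aplim_{x'\to x}Uf(x')=\int_JU(x,y)f(y)\,d\mu(y),\qquad
\aplim_{x'\to x}Sf(x')=\pv\int_JS(x,y)f(y)\,d\mu(y).
\]
The first integral converges absolutely. In the second identity, each side exists if and only if the
other does.
\end{lem}

Call an integral operator on $J$ \emph{tame} if its kernel is locally bounded on $J\times J$ and continuous
off the diagonal. By dominated convergence, it maps $L^1_c(J)$ into $C(J)$.

\begin{lem}\label{lem:struct}
Assume \eqref{E}. There are kernels $k_0,\dots,k_N$ on $I\times I$, continuous off the diagonal, with the
following property. Let $J\Subset I$, let $h$ be a solution of $\ell h=0$ that is positive on $\overline J$,
and let $U,S$ belong to the model \eqref{subst} on $J$. Then there are tame operators $T_j$ such that, for
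$f\in L^2_c(J)$ and a.e.\ on $J$,
\begin{align}
Rf&=(-1)^md_Nf+\sum_jd_jT_jf, && N=2m,\label{Se}\\
Rf&=(-1)^m\Big[\frac{d_N}hS\frac fh+\big(d_Nh^{[1]}+d_{N-1}h\big)U\frac fh\Big]+\sum_jd_jT_jf,
&& N=2m+1.\label{So}
\end{align}
The corresponding identities for $R(x,y)=\sum_jd_j(x)k_j(x,y)$ hold for all $x\ne y$ in $J$.
If $f\in L^2_c\cap\dom L$ and the $d_j$ are continuous, then $Rf$ is continuous.
\end{lem}

We say that a real function \emph{keeps its sign near} an endpoint if it is non-negative, or non-positive,
on some interval adjacent to that endpoint.

\begin{lem}\label{lem:sign}
Assume \eqref{E}, and let $x$ be a regular point. Then the real and imaginary parts of $R(x,\cdot)$ keep
their signs near $a$ and near $b$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Choose $J\Subset I$ containing $x$ and the support of $f$. By Lemma~\ref{lem:model}, the right-hand sides of
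\eqref{Se} and \eqref{So} are continuous from $L^1(K)$ to $L^0(J)$ for compact $K\subset J$. They define the
extension, and by density it does not depend on $J$.

Each $T_jf$ is continuous and is an absolutely convergent integral at every point. All the coefficients in
\eqref{Se} and \eqref{So} are approximately continuous at $x$, and so is $f$. This gives (b).

For (a), apply Lemma~\ref{lem:model} to $f/h$. Every term of \eqref{So} except the first has an approximate
limit at $x$, equal to the corresponding absolutely convergent integral. Since $d_N(x)\ne0$, the
equivalence and the identity follow from those for $S$. The first term has kernel
$(-1)^md_N(x)S(x,y)h(y)/h(x)$ with respect to $\mu$, and the other kernels are at most logarithmic at $y=x$.
As $\tilde p/\tilde w=p/w$, the stated limit follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Assume (ii). For $f\in X$, let $\widetilde Rf$ be the right-hand side of \eqref{Go} or \eqref{Ge}. By
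Theorem~\ref{thm:point} it exists a.e., and for each $J\Subset I$
\[
\widetilde Rf(x)=R(f\chi_J)(x)+\int_{I\setminus J}R(x,y)f(y)\,d\mu(y),\qquad\text{a.e. }x\in J.
\]
In particular, $\widetilde R=R$ on $X\cap L^2_c$. A sequence tending to $0$ in $X$ has a subsequence that
tends to $0$ a.e.\ and is dominated by an element of $X$. Along it the first term tends to $0$ in measure, by
the continuity of $R$ on $L^1(\overline J)$. The second tends to $0$ a.e., by (ii) and dominated
convergence. Hence $\widetilde R\colon X\to L^0$ is continuous. This proves (i), \eqref{Go} and \eqref{Ge}.

Now assume (i). Let $0\le f\in X$, $x_1\in I$ and $b_n\uparrow b$. The functions
$f_n=\min(f,n)\chi_{(x_1,b_n)}$ lie in $X\cap L^2_c$, increase to $f\chi_{(x_1,b)}$ and converge in $X$.
So a subsequence of $Rf_n$ converges a.e. For a.e.\ $x<x_1$ we have
\[
Rf_n(x)=\int_{x_1}^bR(x,y)f_n(y)\,d\mu(y).
\]
By Lemma~\ref{lem:sign}, the real and imaginary parts of $R(x,\cdot)$ keep their signs on some $(x_2,b)$, and
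they are bounded on $[x_1,x_2]$. Monotone convergence therefore gives $\int_{x_1}^b|R(x,y)|f(y)\,d\mu(y)<\infty$.
Let $x_1$ run through the rationals and argue in the same way at $a$. Since $R(x,\cdot)$ is continuous
off $x$ and $f\in L^1_\loc$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
We claim that the limit \eqref{def} exists for all $f\in L^2$. Only the Bessel case needs an argument. In
the modified setting $d\mu=x^{2\nu+1}dx$, $\delta=\partial$, and the Hankel transform $f\mapsto\hat f$ has the
kernel $j(xz)$, where $j(x)=x^{-\nu}J_\nu(x)$ is entire. Thus
\[
\delta^NL^{-N/2}\chi_{(1/n,1]}(L)f(x)=\int_{n^{-1/2}}^1j^{(N)}(xz)\hat f(z)\,d\mu(z),
\]
which converges locally uniformly. For the interlaced derivatives, $j$ or $j'$ replaces $j^{(N)}$. The
non-modified setting is obtained by conjugation with $x^{\nu+1/2}$.

So \eqref{E} holds, and $R\colon L^2\to L^0$ is continuous by the Banach--Steinhaus theorem. A weak type
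inequality also implies continuity in measure. The almost everywhere statements thus follow from
Theorem~\ref{thm:space}. For $f\in C_c^\infty(I)$, every point is a regular Lebesgue point, and $Rf$ is
continuous by Lemma~\ref{lem:struct}. Hence Theorem~\ref{thm:point} gives the formulas everywhere.
\end{proof}

\begin{rem}
The regularity of $x$ cannot be dropped from Theorem~\ref{thm:point}. Take $I=\mathbb R$, $p=1$, $q=0$,
$\D=\partial$, and let $w=1$ on $(-\infty,0)$ and $w=\kappa^2$ on $(0,\infty)$, where $0<\kappa\ne1$. The
Green function $G_\lam$ of $L+\lam^2$ satisfies
\[
\partial_xG_\lam(0,y)\,w(y)=\frac{\kappa}{1+\kappa}
\big(\kappa e^{-\kappa\lam y}\chi_{\{y>0\}}-e^{\lam y}\chi_{\{y<0\}}\big).
\]
Integrating against $\frac2\pi d\lam$ gives $R(0,y)w(y)=C/y$, with $C=2\kappa/(\pi(1+\kappa))$. Let
$f\in C_c^\infty$ be even, with $f(0)=1$. Then the principal value at $0$ vanishes, whereas $Rf$ is continuous
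and
\[
Rf(0)=C\lim_{\Lambda\to\infty}\int_0^\infty\frac{e^{-\Lambda y}-e^{-\kappa\Lambda y}}y\,f(y)\,dy
=C\log\kappa.
\]
Dimension one is essential too: in $\mathbb R^2$ the kernel of $\partial_1^2(-\Delta)^{-1}$ is not locally
integrable.
\end{rem}

\section{Proof of Lemma \ref{lem:model}}\label{sec:model}

Let $J=(a',b')$ and $d\sigma=dx/p$. We write $\mu(x,y)$ and $\sigma(x,y)$ for the measures of the interval
between $x$ and $y$. The elements of $\dom A^{1/2}$ are absolutely continuous, vanish at $a'$ and $b'$, and
satisfy $\|A^{1/2}u\|_2^2=\int p|u'|^2dx$. Hence
\begin{equation}\label{L2}
\|(pw)^{-1/2}Sf\|_2=\|f\|_2,\qquad|Uf(x)-Uf(y)|\le\sigma(x,y)^{1/2}\|f\|_2,
\end{equation}
and $U$ maps $L^2$ boundedly into $L^\infty$.

\smallskip\noindent\textbf{Step 1: weak type.}
We show that for real $f\in L^2$ and $t>0$
\begin{equation}\label{weak}
\mu\{(pw)^{-1/2}|Sf|>t\}\le2\|f\|_1/t.
\end{equation}
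The argument is that of \cite{OSS}, written in dual form; see \cite{CJLL} for a general version of the
estimate.

Let $g$ minimize the convex functional $\langle U(f-g),f-g\rangle$ on the weakly compact set of real $g$ with
$|g|\le t$. Put $u=U(f-g)$. Minimality gives $\langle u,g_1\rangle\le\langle u,g\rangle$ for every competitor
$g_1$, so $g=t\sgn u$ a.e.\ on $\{u\ne0\}$. The form of $A$ is a Dirichlet form, so by subordination
$e^{-s\sqrt A}$ contracts $L^1$. Thus
\[
\langle e^{-s\sqrt A}u,g\rangle\le t\|u\|_1=\langle u,g\rangle.
\]
Differentiating at $s=0$ gives $\langle f-g,g\rangle\ge0$, and hence $\|g\|_2^2\le t\|f\|_1$. On $\{u=0\}$ we
have $u'=0$ a.e., that is, $Sf=Sg$. By \eqref{L2}, the left-hand side of \eqref{weak} is at most
\[
\mu\{u\ne0\}+t^{-2}\|g\|_2^2\le2t^{-2}\|g\|_2^2\le2\|f\|_1/t.
\]
So $S$ extends to $L^1(J)$, and \eqref{weak} persists, with another constant for complex $f$.

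\smallskip\noindent\textbf{Step 2: the kernels.}
The Green function of $A+\lam^2$ is $G_\lam(x,y)=\phi(x\wedge y)\psi(x\vee y)$. Here $\phi$ and $\psi$ are
positive solutions of $(u^{[1]})'=\lam^2wu$ with
\[
\phi(a')=\psi(b')=0,\qquad\phi^{[1]}>0>\psi^{[1]},\qquad\phi^{[1]}\psi-\phi\psi^{[1]}=1.
\]
Let $\Gamma_\lam=p(x)\partial_xG_\lam$. For $x<y$ we have
$0<\Gamma_\lam(x,y)=\phi^{[1]}(x)\psi(y)\le\psi(y)/\psi(x)$. Let $z=(x+y)/2$. On $(x,z)$ we have
$|\psi^{[1]}|\ge\lam^2\psi(y)\mu(z,y)$. Integrating against $\sigma$, and arguing symmetrically for $x>y$, we get
\begin{equation}\label{Gam}
|\Gamma_\lam(x,y)|\le\big(1+\lam^2\sigma(x,z)\mu(z,y)\big)^{-1}.
\end{equation}
Since $U=\frac2\pi\int_0^\infty(A+\lam^2)^{-1}d\lam$, we put
\[
U(x,y)=\frac2\pi\int_0^\infty G_\lam(x,y)\,d\lam,\qquad S(x,y)=\frac2\pi\int_0^\infty\Gamma_\lam(x,y)\,d\lam.
\]
Then $S(x,y)=p(x)\partial_xU(x,y)$ off the diagonal, and
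\begin{equation}\label{size}
|S(x,y)|\le\big(\sigma(x,z)\mu(z,y)\big)^{-1/2},\qquad
U(x,y)=U(y,x)=\int_y^{b'}|S(t,x)|\,d\sigma(t)\quad(x<y).
\end{equation}
Both kernels are continuous off the diagonal and bounded on $\{|x-y|\ge\eps\}$. The kernel of $U$ is
non-negative and symmetric, and $U1$ is bounded, so $U$ is bounded on $L^1$. By Fubini's theorem, $S(x,y)$
represents $Sf$ off the support of $f\in L^2$. This passes to $f\in L^1$ by continuity.

Since $|\psi^{[1]}|$ decreases,
\begin{equation}\label{flux}
\phi^{[1]}(x)|\psi^{[1]}(y)|\le|\psi^{[1]}(y)|/\psi(x)\le1/\sigma(x,y),\qquad x<y.
\end{equation}
For $a'\le y_1<x<y_2\le b'$ the differential equation gives
\[
\int_{y_1}^{y_2}\Gamma_\lam(x,y)\,d\mu(y)
=\lam^{-2}\big[\phi^{[1]}(x)\psi^{[1]}(y_2)-\psi^{[1]}(x)\phi^{[1]}(y_1)\big].
\]
So \eqref{Gam}, \eqref{flux} and the mirror image of \eqref{flux} yield
\begin{equation}\label{canc}
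\Big|\int_{y_1}^{y_2}\Gamma_\lam(x,y)\,d\mu(y)\Big|\le
\min\Big\{\mu(y_1,y_2),\ \frac1{\lam^2\sigma(y_1,x)}+\frac1{\lam^2\sigma(x,y_2)}\Big\}.
\end{equation}
Taking $(y_1,y_2)=J$, we see that
\begin{equation}\label{S1}
S1(x)=\frac2\pi\int_0^\infty\int_J\Gamma_\lam(x,y)\,d\mu(y)\,d\lam,
\end{equation}
with locally uniform convergence. Thus $S1$ is continuous in $J$.

\smallskip\noindent\textbf{Step 3: estimates at a point.}
Fix a Lebesgue point $x$ of $w$ and $1/p$, and let $B_\eps=(x-\eps,x+\eps)\cap J$. From now on constants may
depend on $x$. We have $\mu(Q)\simeq\sigma(Q)\simeq|Q|$ for all intervals $Q\subset J$ with
$\operatorname{dist}(x,Q)\le10|Q|$. For short intervals this follows from the choice of $x$, and for the others
by compactness. Hence \eqref{size} gives
\begin{equation}\label{K1}
|S(x,y)|+|S(y,x)|\lesssim|x-y|^{-1},\qquad U(x,y)\lesssim1+\log^+\big(1/|x-y|\big).
\end{equation}
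Moreover, for $|x'-x|\le|x-y|/2$,
\begin{equation}\label{K2}
|S(x',y)-S(x,y)|\lesssim\frac{|x'-x|}{|x-y|^2},\qquad|U(x',y)-U(x,y)|\lesssim\frac{|x'-x|}{|x-y|}.
\end{equation}
To see this, let $y=x+r$ with $r>0$, say. On $(a',y)$ the positive function $S(\cdot,y)$ has the
$\mu$-derivative $F=\frac2\pi\int_0^\infty\lam^2G_\lam(\cdot,y)\,d\lam$, which is non-negative and increasing.
By \eqref{size},
\[
F(x+r/2)\le\frac{S(x+3r/4,y)}{\mu(x+r/2,x+3r/4)}\lesssim r^{-2}.
\]
This gives the first bound in \eqref{K2}. The second follows on integrating $S(\cdot,y)$ against $\sigma$.

\smallskip\noindent\textbf{Step 4: rescaling.}
We use a scaling argument familiar from the asymptotics of Weyl functions; cf.\ \cite{Ben}. Fix $t>0$, take
$\lam=t/\eps$, and put
\[
\kappa=\sqrt{w(x)/p(x)},\qquad\Psi(\xi)=\frac{\psi(x+\eps\xi)}{\psi(x)},\qquad
Z(\xi)=\frac{\eps\,\psi^{[1]}(x+\eps\xi)}{\psi(x)}.
\]
Then $\Psi'=Z/p(x+\eps\xi)$ and $Z'=t^2w(x+\eps\xi)\Psi$. As $\eps\to0$, the coefficients of this system converge
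to constants in $L^1_\loc(\mathbb R,d\xi)$. The initial data are bounded: $\Psi(0)=1$, and by \eqref{flux}
\[
|Z(0)|\le|Z(1)|+t^2\mu(x,x+\eps)/\eps\lesssim1+t^2.
\]
By Gronwall's inequality, every sequence $\eps\to0$ has a subsequence along which $(\Psi,Z)$ converges locally
uniformly to a solution of the limit system. As $0\le\Psi\le1$ for $\xi\ge0$, this solution must be
$(1,-p(x)\kappa t)e^{-\kappa t\xi}$. The same argument for $\phi$ gives $(1,p(x)\kappa t)e^{\kappa t\xi}$.
The Wronskian identity now shows that $\phi^{[1]}(x)\psi(x)$ and $-\phi(x)\psi^{[1]}(x)$ tend to $1/2$. Hence
\begin{equation}\label{blow}
\Gamma_{t/\eps}(x,x+\eps\xi)\to\tfrac12\sgn\xi\,e^{-\kappa t|\xi|},\qquad\text{uniformly for }0<|\xi|\le1.
\end{equation}
By \eqref{Gam} and dominated convergence in $t$, it follows that $\eps S(x,x\pm\eps)\to\pm1/(\pi\kappa)$, as
claimed.

Write $S_\eps f(x)=\int_{J\setminus B_\eps}S(x,y)f(y)\,d\mu(y)$. By \eqref{S1} and Fubini's theorem,
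\[
S1(x)-S_\eps1(x)=\frac2\pi\int_0^\infty\int_{-1}^1\Gamma_{t/\eps}(x,x+\eps\xi)\,w(x+\eps\xi)\,d\xi\,dt.
\]
The inner integral is $O(\min(1,t^{-2}))$ by \eqref{canc}. It tends to $0$, because the limit in
\eqref{blow} is odd in $\xi$. Thus
\begin{equation}\label{pv1}
S_\eps1(x)\to S1(x).
\end{equation}

\smallskip\noindent\textbf{Step 5: conclusion.}
Let $x$ be a Lebesgue point of $f$. The assertion about $S$ follows once we show that
\begin{equation}\label{equi}
Sf(x+\eps\,\cdot)-S_{2\eps}f(x)\to0\quad\text{in measure on }(-1,1).
\end{equation}
For constant $f$ this follows from \eqref{pv1} and the continuity of $S1$. So we may assume that $f(x)=0$.
Then $\eta(r)=r^{-1}\int_{B_r}|f|\,d\mu$ is bounded and tends to $0$ with $r$. For a.e.\ $x'\in B_\eps$,
\[
Sf(x')-S_{2\eps}f(x)=S(f\chi_{B_{2\eps}})(x')+\int_{J\setminus B_{2\eps}}[S(x',y)-S(x,y)]f(y)\,d\mu(y).
\]
By \eqref{K2}, the integral is $O(\sum_{k\ge1}2^{-k}\eta(2^k\eps))=o(1)$. Outside a subset of $B_\eps$ of
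Lebesgue measure $o(\eps)$, the functions $p$ and $w$ are within a factor $2$ of $p(x)$ and $w(x)$. Hence
\eqref{weak} shows that, for each $t>0$, the set $\{x'\in B_\eps:|S(f\chi_{B_{2\eps}})(x')|>t\}$ has Lebesgue
measure $o(\eps)$. This proves \eqref{equi}.

For $U$ we use only that $\int_{B_r}|f|\,d\mu\lesssim r$. By \eqref{K1}, the integral
$\int U(x,y)f(y)\,d\mu(y)$ converges absolutely. By \eqref{K2}, the oscillation of
$U(f\chi_{J\setminus B_{2\eps}})$ on $B_\eps$ is $O(\eps\log(1/\eps))$. Finally, by \eqref{L2},
\[
\int_{B_\eps}|U(f\chi_{B_{2\eps}})|\,d\mu\le\|U\chi_{B_\eps}\|_\infty\|f\chi_{B_{2\eps}}\|_1\lesssim\eps^{3/2}.
\]
Together these give the approximate limit of $Uf$. \qed

\section{Proof of Lemma \ref{lem:struct}}\label{sec:struct}

We first show that the boundary conditions have little influence in the interior.

\begin{lem}\label{lem:decay}
Let $J\Subset I$, let $K\subset J$ be a compact interval, and let $j\ge0$. There is $\gamma>0$ such that every
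solution of $(\ell+\lam^2)u=0$ on $J$, with $\lam\ge0$, satisfies
$\sup_K|u^{[j]}|\lesssim e^{-\gamma\lam}\|u\|_{L^2(J)}$.
\end{lem}

\begin{proof}
We have $u^{[2k+i]}=\lam^{2k}u^{[i]}$. So by (F1) and \eqref{subst}, it suffices to show that
$|u(x)|\le e^{-\gamma\lam}\sup_J|u|$ for $x\in K$, when $q=0$, $\lam\ge1$ and $u$ is real. By symmetry, assume
$u(x)>0$ and $u^{[1]}(x)\ge0$. Then $u$ and $u^{[1]}$ increase to the right of $x$. With $d\sigma=dx/p$, the
equation gives
\[
u(y_3)\ge u(y_1)\big(1+\lam^2\mu(y_1,y_2)\sigma(y_2,y_3)\big),\qquad x\le y_1<y_2<y_3.
\]
Choose $\eta>0$ so that the set $\{w>\eta,\ 1/p>\eta\}$ meets each component of $J\setminus K$ in Lebesgue
measure at least $\eta$. Let $n=\lceil\lam\rceil$, and cut the right component into $2n$ intervals containing
equal shares of this set. Each has $\mu$- and $\sigma$-measure at least $\eta^2/(2n)$. Applying the inequality
$n$ times gives $\sup_Ju\ge(1+\eta^4/16)^nu(x)$.
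\end{proof}

Call an operator $T$ \emph{mild} on $J$ if both $f\mapsto Tf$ and $f\mapsto(Tf)^{[1]}$, for $f\in L^2_c(J)$, are
tame on $J$. Put $\Phi_s(t)=t^{-s}\chi_{(1,\infty)}(t)$.

\begin{lem}\label{lem:mild}
Let $J\Subset I$.
\begin{itemize}
\item[(a)] The functions in $\dom L^{1/2}$ are locally absolutely continuous, and $u\mapsto u^{[1]}$ is
continuous from $\dom L^{1/2}$ to $L^0$. Hence $\D\colon\dom L^{N/2}\to L^0$ is continuous.
\item[(b)] If $\Phi$ is a real Borel function with $|\Phi(t)|\lesssim(1+t)^{-3/2}$, then $\Phi(L)$ is mild, and
both kernels are continuous on $I\times I$.
\item[(c)] The operators $\Phi_1(L)$ and $\Phi_{1/2}(L)-L_J^{-1/2}$ are mild on $J$.
\end{itemize}
\end{lem}

\begin{proof}
For $f\in L^2$, put $H_\lam f=(L+\lam^2)^{-1}f-(L_J+\lam^2)^{-1}(f\chi_J)$ on $J$. This function solves
$(\ell+\lam^2)u=0$, and its $L^2(J)$ norm is at most $2\lam^{-2}\|f\|_2$. On $J$ we have
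\begin{equation}\label{diff}
(L+1)^{-1/2}f-(L_J+1)^{-1/2}(f\chi_J)=\frac2\pi\int_0^\infty H_{\sqrt{1+\lam^2}}f\,d\lam.
\end{equation}
By Lemma~\ref{lem:decay}, the right-hand side and its quasi-derivative are $O(\|f\|_2)$ on compact subsets
of $J$. Since $L_J=hAh^{-1}$, this and \eqref{L2} give (a). They also show that
$(L+1)^{-1/2}f(y)=\langle f,e_y\rangle$, where $y\mapsto e_y\in L^2$ is continuous.

By (F1), we have $((L+1)^{-1}f)^{[i]}(x)=\langle f,e^i_x\rangle$ for $i=0,1$, where $x\mapsto e^i_x$ is continuous.
In (b), write $\Phi(L)=(L+1)^{-1}B(L+1)^{-1/2}$ with $B$ bounded and self-adjoint. The two kernels are then
$\langle e_y,Be^i_x\rangle$, and they are continuous. The same proof applies to $L_J$.

The restriction of $H_\lam$ to $L^2(J)$ is self-adjoint, and its range consists of solutions. So its kernel is
$\sum_{i=1}^2c_iu_i(x)\overline{u_i(y)}$, with orthonormal solutions $u_i$ and $|c_i|\le2\lam^{-2}$.
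Lemma~\ref{lem:decay} now shows that $H_1$ and the operator \eqref{diff} are mild. So is $(L_J+1)^{-1}$, by the
formula for its Green function, and hence so is $(L+1)^{-1}$. The functions
\[
\Phi_1(t)-(1+t)^{-1},\qquad\Phi_{1/2}(t)-(1+t)^{-1/2},\qquad t^{-1/2}-(1+t)^{-1/2}
\]
are $O((1+t)^{-3/2})$, the last one on the spectrum of $L_J$. Thus (c) follows from (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:struct}]
Let $M=m+1$, so that $N<2M$. We begin with the bottom of the spectrum. Put
\[
\Lambda_n(t)=t^{-N/2}\chi_{(1/n,1]}(t),\qquad\Phi(t)=t^{M-N/2}\chi_{(0,1]}(t).
\]
For $u\in\dom L^M$ we have $u=V^ML^Mu+\zeta(u)$, where $\zeta(u)\in\mathcal N_M$ has the same Cauchy data as $u$
at the base point. Choose $\zeta_i\in\mathcal N_M$ so that the $\D\zeta_i$ form a basis of
$\D\mathcal N_M\subset L^0$. Then $\D\zeta(u)=\sum_i\tau_i(u)\D\zeta_i$, where by (F1) the $\tau_i$ are bounded
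functionals on $\dom L^M$. Thus
\[
\D\Lambda_n(L)f=\D V^ML^M\Lambda_n(L)f+\sum_i\tau_i(\Lambda_n(L)f)\,\D\zeta_i.
\]
Let $f\in L^2_c$. The left-hand side converges in $L^0$ by \eqref{E}, and the first term on the right tends to
$\D V^M\Phi(L)f$. Since the $\D\zeta_i$ are linearly independent, each $\tau_i(\Lambda_n(L)f)$ converges. By the
Banach--Steinhaus theorem, the limit is $\int fg_i\,d\mu$ for some $g_i\in L^2_\loc$. For compactly supported
$g\in\dom L^M$ we get $\int g_i\,\ell^Mg\,d\mu=\tau_i(\Phi(L)g)$, which is bounded in terms of $\|g\|_2$. By (F3),
$g_i$ is continuous.

We have shown that $Rf=\D\mathcal If$ for $f\in L^2_c$, where
\[
\mathcal If=\Phi_{N/2}(L)f+V^M\Phi(L)f+\sum_i\zeta_i\int fg_i\,d\mu.
\]
The quasi-derivatives of order at most $N$ of the last two terms are given by continuous kernels; for the
middle term we use Lemma~\ref{lem:mild}(b). For the first term,
\[
\big(\Phi_{N/2}(L)f\big)^{[2k+i]}=(-1)^k\big(\Phi_{N/2-k}(L)f\big)^{[i]},\qquad i=0,1.
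\]
If $k<m$, then $N/2-k$ is $1$ or at least $3/2$, and this operator is tame by Lemma~\ref{lem:mild}. Now let
$k=m$. If $N$ is even, then $\Phi_0(L)f=f-\chi_{[0,1]}(L)f$, and the last operator is tame. If $N$ is odd, then
$\Phi_{1/2}(L)f$ differs by a mild operator from $L_J^{-1/2}f=hU(f/h)$. By \eqref{subst}, the quasi-derivative
of the latter is $h^{[1]}U(f/h)+h^{-1}S(f/h)$. This proves \eqref{Se} and \eqref{So}.

Together with Lemma~\ref{lem:model}, the argument also shows that $(\mathcal If)^{[j]}$ is given, off the support
of $f$, by a kernel $k_j$ that is continuous off the diagonal of $J\times J$. Such a kernel is unique, and
$\mathcal I$ does not depend on $J$. So $k_j$ is well defined on $I\times I$, and the kernel identities hold for
all $x\ne y$. Finally, if $f\in\dom L$, then $\Phi_{N/2}(L)f\in\dom L^M$, and all $(\mathcal If)^{[j]}$ with $j\le N$
are continuous.
\end{proof}

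\section{Proof of Lemma \ref{lem:sign}}\label{sec:sign}

By symmetry we treat only the endpoint $b$. The method goes back to Laguerre's proof of the rule of signs;
see \cite[Part V]{PS}. It rests on the following form of Rolle's theorem.
\begin{equation}\label{rolle}
\text{If $u$ is real, $\lam\ge0$, and $(\ell+\lam^2)u$ keeps its sign near $b$, then so does $u$.}
\end{equation}
Indeed, by (F2) there is a solution $h$ of $(\ell+\lam^2)h=0$ that is positive near $b$, and
$(ph^2(u/h)')'=-wh\,(\ell+\lam^2)u$. So $ph^2(u/h)'$ is monotone near $b$ and therefore keeps its sign. Then
$u/h$ is monotone near $b$ and keeps its sign too.

Let $M=m+1$, and let $g\in\dom L^M$ have compact support in $(x,b)$. The functions
$L^{M-N/2}\chi_{[0,1/n]}(L)g$ tend to $0$ in $\dom L^M$. Hence \eqref{def} gives
\begin{equation}\label{RLg}
R\,\ell^Mg=\D L^{M-N/2}g\quad\text{a.e.}
\end{equation}
Near $x$ the left-hand side equals $\int R(\cdot,y)\ell^Mg(y)\,d\mu(y)$, which is approximately continuous
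at $x$. If $N$ is even, the right-hand side vanishes near $x$. Then $\ell^MR(x,\cdot)=0$ on $(x,b)$ by (F3), and
the lemma follows from \eqref{rolle}.

From now on $N$ is odd. If $f\in L^2$ vanishes to the left of some $x_1>x$, then $(L+\lam^2)^{-1}f$ solves the
homogeneous equation near $x$. By Lemma~\ref{lem:decay}, there are functions $v_\lam$ on $(x,b)$ such that
\begin{equation}\label{v}
\D(L+\lam^2)^{-1}f(x)=\int v_\lam f\,d\mu,\qquad\|v_\lam\|_{L^2(x_1,b)}\lesssim\lam^{-2}e^{-\gamma\lam},
\qquad\lam>0,
\end{equation}
with constants depending on $x_1$. Testing on functions $f$ of the form $(\ell+\lam^2)g$ and using (F3), we find
that $(\ell+\lam^2)v_\lam=0$. By the norm continuity of the resolvent and (F1), $v_\lam$ depends continuously on
$\lam$, both in $L^2(x_1,b)$ and pointwise.

Now $L^{1/2}g=\frac2\pi\int_0^\infty(g-\lam^2(L+\lam^2)^{-1}g)\,d\lam$. Near $x$, Lemma~\ref{lem:decay} allows us to
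take quasi-derivatives under the integral, and the results are continuous. So we may take approximate limits
at $x$ in \eqref{RLg}, and we obtain
\begin{equation}\label{weakW}
\int R(x,y)\,\ell^Mg(y)\,d\mu(y)=-\frac2\pi\int Wg\,d\mu,\qquad\text{where}\quad
W=\int_0^\infty\lam^2v_\lam\,d\lam.
\end{equation}
Thus $\ell^MR(x,\cdot)=-\frac2\pi W$ on $(x,b)$. By \eqref{rolle}, it suffices to show that the real and imaginary
parts of $W$ keep their signs near $b$. By \eqref{v} and (F1), all quasi-derivatives of $W$ may be computed
under the integral sign.

\smallskip\noindent\textbf{Case 1:} $b$ is a limit point endpoint.
The Green function of $L+\lam^2$ is then $\phi_\lam(x\wedge y)\psi_\lam(x\vee y)$, with real solutions of
Wronskian $1$. Hence $v_\lam=\D\phi_\lam(x)\,\psi_\lam$ is real.

The function $\psi_\lam$ has no zeros. Indeed, if $\psi_\lam(y_0)=0$, then the Green function vanishes at
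$(y_0,y_0)$. Being a continuous positive semidefinite kernel, it vanishes at $(y_0,y)$ for all $y$. Then
$\phi_\lam(y_0)=0$, which contradicts the value of the Wronskian. So throughout $(x,b)$ the function $v_\lam$ has
the sign of $v_\lam(x_1)$, and this number is continuous in $\lam$.

Consider the bounded functional $u\mapsto\D u(x)$ on $\dom L^M$, and write it as $\langle(L+1)^Mu,e\rangle$ with
$e\in L^2$. If $e=0$, then $\int v_\lam g\,d\mu=0$ by \eqref{v}. So the right-hand side of \eqref{weakW} vanishes,
and we conclude as for even $N$. Assume therefore that $e\ne0$.

We claim that $v_\lam\equiv0$ for fewer than $2M$ values of $\lam$. Suppose that this happens for distinct
$\lam_1,\dots,\lam_{2M}$, and put
\[
P(t)=\prod_{i=1}^{2M}(t+\lam_i^2),\qquad u=(L+1)^MP(L)^{-1}e\in\dom L^M.
\]
For $f\in L^2_c(x,b)$, partial fractions and \eqref{v} give $\langle f,u\rangle=\D P(L)^{-1}f(x)=0$. So $u=0$ on
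$(x,b)$. The quasi-derivatives of $u$ of order at most $N$ are continuous, and hence $\D u(x)=0$. But
\[
\D u(x)=\langle(L+1)^{2M}P(L)^{-1}e,e\rangle>0.
\]
This proves the claim.

Thus $v_\lam(x_1)$ changes sign at only finitely many points $\lam_1,\dots,\lam_k$. In the identity
\[
\prod_{i=1}^k(\ell+\lam_i^2)\,W=\int_0^\infty\lam^2\prod_{i=1}^k(\lam_i^2-\lam^2)\,v_\lam\,d\lam
\]
the integrand has one sign on $(0,\infty)\times(x,b)$. Applying \eqref{rolle} $k$ times, we see that $W$ keeps its
sign near $b$.

\smallskip\noindent\textbf{Case 2:} $b$ is a limit circle endpoint.
We make the endpoint regular, as in \cite{NZ}. Let $\ell h=0$, $h(x)=0$ and $h^{[1]}(x)=1$. By (F2), $h>0$ on
$(x,b)$, and there is another solution $h_1$ that is positive on $[x,b)$. Since $(h_1/h)'=-h_1(x)/(ph^2)$ and
$h_1/h>0$, the function $1/(ph^2)$ is integrable over $(x_1,b)$. So is $wh^2$, by the limit circle assumption.

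After the substitution \eqref{subst}, we may thus assume that $q=0$ and that $w$ and $1/p$ are integrable over
$(x_1,b)$. Then (F1) holds on that interval. By \eqref{v}, the functions
$A_i(\lam)=\lam^2\re v_\lam^{[i]}(b)$, $i=0,1$, are bounded and decay exponentially. All quasi-derivatives of $W$
are continuous up to $b$, and
\[
(\re W)^{[2k+i]}(b)=\int_0^\infty\lam^{2k}A_i(\lam)\,d\lam.
\]
If one of these numbers is non-zero, the corresponding quasi-derivative keeps its sign near $b$. The preceding
one is then monotone near $b$ and keeps its sign, and so on down to $\re W$. If they all vanish, then the
cosine transforms of $A_0$ and $A_1$, which are analytic in a strip, vanish identically. Then $\re v_\lam$ has
zero Cauchy data at $b$ for a.e.\ $\lam$, and so $\re W=0$. The imaginary part is treated in the same way. \qed

\section{Appendix: proof of Proposition \ref{pro:jac}}

We use the variable $t=\sin^2(\theta/2)$, and write $s$ for the second variable of the kernel. Then
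$d\mu=t^\alpha(1-t)^\beta dt$, $u^{[1]}=t^{\alpha+1}(1-t)^{\beta+1}\partial_tu$, and
\begin{equation}\label{dtheta}
\partial_\theta^2=\big(t\partial_t^2+\tfrac12\partial_t\big)-\big(t^2\partial_t^2+t\partial_t\big).
\end{equation}
Functions that are smooth on $[0,1]$ belong to $\dom L$. So $(L-z)^{-1}$ has the kernel
$\phi(s\wedge t,z)\psi(s\vee t,z)$, where
\[
\phi(t,z)={}_2F_1(\tau+\sqrt z,\tau-\sqrt z;\alpha+1;t),
\]
and $\psi$ is the solution analytic at $t=1$ with $\phi^{[1]}\psi-\phi\psi^{[1]}=1$. Near $z=0$, expand
$\phi=\sum_{i\ge0}\phi_iz^i$ and $\psi=\sum_{j\ge-1}\psi_jz^j$. The $\phi_i$ are smooth on $[0,1)$, with
$\phi_0(0)=1$ and $\phi_i=O(t^i)$. The $\psi_j$ are smooth on $(0,1]$. The function $\psi_{-1}$ lies in the null
space of $L$, so it is constant. The coefficient of $z^{m-1}$ in the resolvent is $L^{-m}\chi_{(0,\infty)}(L)$.
Therefore
\begin{equation}\label{Rker}
R(t,s)=\partial_\theta^{2m}\sum_{i+j=m-1}\phi_i(s\wedge t)\,\psi_j(s\vee t).
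\end{equation}

\smallskip\noindent\textbf{Step 1: the functions $\psi_j$ near $0$.}
Fix $0<\eps<\min(1,\alpha+1)$, and let $z$ lie on a small circle around $0$. Put
$\rho_k=t^{\alpha+k}(1-t)^{\beta+k}\partial_t^k\psi$. The function $\partial_t^k\psi$ solves the Jacobi equation with
parameters $\alpha+k$, $\beta+k$. This and the definition of $\rho_k$ give
\begin{gather}
\rho_{k+1}'=\big((k+\tau)^2-z\big)\rho_k,\label{rec1}\\
\rho_{k+1}=t(1-t)\rho_k'-\big[(\alpha+k)(1-t)-(\beta+k)t\big]\rho_k.\label{rec2}
\end{gather}
Reduction of order gives $\psi=O((1+t^{-\alpha})\log(2/t))$. Hence $\rho_0=O(t^{\eps-1})$, and the Wronskian
identity gives $\rho_1(0)=-1$. By \eqref{rec1} and \eqref{rec2}, for $k\ge1$ the limits
\[
r_k=\rho_k(0)=(-1)^k(\alpha+1)(\alpha+2)\cdots(\alpha+k-1)
\]
exist and do not depend on $z$. Let $\rho_{k,j}$ be the coefficient of $z^j$ in $\rho_k$; for $k\ge1$ we have
$\rho_{k,-1}=0$. Integrating \eqref{rec1} from $0$, we find by induction on $k\ge1$ that, as $t\to0$,
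\[
\rho_{k,j}=r_{k-j}\frac{(-t)^j}{j!}+O(t^{j+\eps})\quad(0\le j<k),\qquad
\rho_{k,j}=O(t^{k-1+\eps})\quad(j\ge k).
\]

By \eqref{dtheta}, the operator $\partial_\theta^{2m}$ is the sum of
\[
\big(t\partial_t^2+\tfrac12\partial_t\big)^m=\prod_{l=1}^m\big(t\partial_t+l-\tfrac12\big)\,\partial_t^m
\]
and a linear combination of operators $t^i\partial_t^k$ with $k\ge1$, $i\ge0$ and $i-k\ge1-m$. (The displayed
identity is checked on powers of $t$.) For $0\le j<m$, the latter operators map $\psi_j$ to
$O(t^{j-m-\alpha+\eps})$. It follows that $\partial_\theta^{2m}\psi_j=O(t^{j-m-\alpha})$ for these $j$. For $k\ge m$, the
leading term of $\partial_t^k\psi_{m-1}$ is $\frac{(-1)^m}{(m-1)!}\partial_t^{k-m}t^{-\alpha-1}$. Consequently
\[
\partial_\theta^{2m}\psi_{m-1}=C_\alpha t^{-\alpha-1}+O(t^{\eps-\alpha-1}),\qquad
C_\alpha=\frac1{(m-1)!}\prod_{l=1}^m\Big(\alpha+\frac32-l\Big).
\]

\smallskip\noindent\textbf{Step 2: the kernel.}
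Insert these bounds, and $\psi_j=O(t^{\eps-\alpha-1})$, into \eqref{Rker}. For $s\wedge t\le1/2$ we get
\[
R(t,s)=C_\alpha t^{-\alpha-1}\chi_{\{s<t\}}+O\big((s\vee t)^{\eps-\alpha-1}+s\,t^{-\alpha-2}\chi_{\{s<t\}}\big).
\]
The remaining region is covered by the reflection $(t,s)\mapsto(1-t,1-s)$, which exchanges $\alpha$ and $\beta$.

The error term has uniformly bounded $\mu$-integrals in each variable. The main term has uniformly bounded
integrals in $s$. By \eqref{Re}, $R_{2m}^{\alpha,\beta}$ is therefore bounded on $L^\infty$, and it is bounded on $L^1$
if $C_\alpha=C_\beta=0$.

Conversely, suppose that it is bounded on $L^1$. Test it on normalized characteristic functions of intervals
shrinking to $s$. Fatou's lemma then gives $\sup_s\int|R(t,s)|\,d\mu(t)<\infty$. As $s\to0$, this integral is
$|C_\alpha|\log(1/s)+O(1)$. Hence $C_\alpha=0$, and by symmetry $C_\beta=0$. Finally, $C_\alpha$ vanishes exactly for
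$\alpha\in\{-\frac12,\frac12,\dots,m-\frac32\}$. \qed

\end{document}
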